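\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\AQ}{\operatorname{AQ}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tK}{\widetilde K}
\newcommand{\defn}[1]{\textsf{#1}}

\title[Mod $p$ cohomology of irreducible hypersurfaces]{Divided powers and the mod $p$ cohomology of the space of irreducible hypersurfaces}
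\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the cohomology with coefficients in $\FF_p$ of the space of irreducible hypersurfaces of degree $d$ in complex projective $n$-space, for all $p$, $d$ and $n\geq 2$. The answer lifts the formula of G and O'Desky for the class of this space in the Grothendieck ring of varieties, and it is governed by carries in base $p$.
\end{abstract}

\maketitle

\section{Introduction}

Unique factorization makes the hypersurfaces in $\PP^n$ into a free commutative monoid. G and O'Desky \cite{GO} used this to express the motivic class of the space of irreducible hypersurfaces as a plethystic logarithm. A motivic class is an Euler characteristic, so it sees neither torsion nor cancellation between cohomological degrees. In this paper we lift their formula to one for the cohomology with coefficients in $\FF_p$. This requires a new power series and a new logarithm, which we describe first.

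Fix a prime $p$ and an integer $n\geq2$, and set $N_d=\binom{n+d}{d}-1$.

\subsection{Carry numbers}

For $N\geq0$ and $r\geq1$, let $Q\geq 1$ be the least power of $p$ with the following property: the sum $\lfloor n/Q\rfloor+\lfloor N/Q\rfloor$ has no carries in base $p$, and if $r\geq2$ then neither does $\lfloor n/Q\rfloor+\lfloor n/Q\rfloor$. The \defn{carry numbers} are
\[
f_0(N)=N,\qquad f_r(N)=Q\big(\lfloor N/Q\rfloor+r\lfloor n/Q\rfloor+1\big)-1 .
\]
Thus $f_r(N)=N+rn$ when $p\nmid\binom{N+n}{n}\binom{2n}{n}$. The number $f_1(N)+1$ is the Hopf--Stiefel function of $n+1$ and $N+1$ \cite{EK}.

Put $w=qx^2$ and $\langle a,b\rangle=w^{a+1}+\cdots+w^b$. We define
\begin{equation}\label{eq:Phi}
\Phi=1-x\sum_{d\geq1}\langle N_{d-1},N_d\rangle t^d
-(1+x)\sum_{d,r\geq1}(-x)^r\langle f_{r-1}(N_d),f_r(N_d)\rangle t^{d+r}+\epsilon ,
\end{equation}
where $\epsilon=0$ unless $(n,p)=(2,5)$, in which case
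\[
\epsilon=\frac{x(1+x)\,t^4w^{10}(1-xtw)}{(1+xtw^2)(1+xt^2w^5)} .
\]

\subsection{A logarithm in characteristic $p$}

For a monomial $u=t^dq^i$ with $d\geq1$ let
\[
\theta_m(u)=\sum_{a\geq0}\ \sum_{(i_1,\ldots,i_a)}u^{p^a}x^{m-1+a+i_1+\cdots+i_a},
\]
where the inner sum is over sequences of integers with
\[
i_j\geq2,\qquad i_j\equiv0,1 \bmod 2(p-1),\qquad i_j<p\,i_{j+1}\ \ (j<a),\qquad i_a<(p-1)m .
\]
Let $\phi_m(u)=1+ux^m$ if $p$ and $m$ are both odd, and $\phi_m(u)=(1-ux^m)^{-1}$ otherwise. Every $F\in1+t\ZZ[q,x][\![t]\!]$ is uniquely a product $\prod\phi_m(u)^{c(u,m)}$ with integer exponents, and we set
\[
\Theta(F)=\sum_{u,m}c(u,m)\,\theta_m(u).
\]

The primes $2$ and $3$ need a correction term. For $p=3$, let $\mathcal N$ be the set of integers obtained from the ternary expansion of $n$ by choosing a digit $1$ with no $2$ to its left and replacing all digits to its right by $0$. Set
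\[
\Delta=\begin{cases}
x\,\theta_{4Q}(t^2q^{2Q})&\text{if $p=2$, where $Q$ is the largest power of $2$ with $Q\leq n$,}\\
\sum_{\nu\in\mathcal N}\theta_{6\nu+2}(t^3q^{3\nu})&\text{if $p=3$,}\\
0&\text{if $p\geq5$.}
\end{cases}
\]

\subsection{Cohomology of the space of irreducible hypersurfaces}

Let $\Irr_d\subset\PP^{N_d}(\CC)$ be the space of irreducible hypersurfaces of degree $d$ in $\PP^n$. The main formula of \cite{GO} says that, with $q=[\mathbb A^1]$,
\begin{equation}\label{eq:GO}
\sum_{d\geq1}[\Irr_d]\,t^d=\Log\sum_{d\geq0}(1+q+\cdots+q^{N_d})\,t^d .
\end{equation}
For the closely related spaces of irreducible polynomials, Chen \cite{Chen} found the integral homology in a stable range and proved rational stability as $n\to\infty$, and Hyde \cite{Hyde} computed Euler characteristics. When $d=2$ the complement of $\Irr_d$ is the symmetric square of $\PP^n$, whose integral cohomology is given by Boote and Ray \cite{BR}. We know of no earlier general result on torsion outside the stable range.

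\begin{theorem}\label{thm:main}
Define polynomials $P_d(q,x)$ by
\[
\sum_{d\geq1}P_d(q,x)\,t^d=t+\Theta(\Phi^{-1})-(1+x)\Delta .
\]
Then for every prime $p$, every $n\geq2$ and every $d\geq1$,
\[
\sum_j\dim H^j_c(\Irr_d,\FF_p)\,x^j=P_d(1,x).
\]
The specialization $P_d(q,-1)$ is the class $[\Irr_d]$ given by \eqref{eq:GO}.
\end{theorem}

By Poincar\'e duality, $H^*(\Irr_d,\FF_p)$ has Poincar\'e polynomial $x^{2N_d}P_d(1,x^{-1})$.

\begin{figure}[ht]
\[
\begin{array}{|c|c|l|}
\hline
d&p&\text{Poincar\'e polynomial of $H^*(\Irr_d,\FF_p)$}\\ \hline
2&2&1+x^2+x^3+x^5\\
 &3&1+x+x^2+x^3+x^4+x^5\\
 &\geq5&1+x^5\\ \hline
3&3&1+x^2+x^3+2x^4+3x^5+2x^6+2x^7+2x^8+2x^9+x^{10}+x^{11}\\
 &7&1+x^2+x^3+x^4+x^5+x^7\\
 &\neq3,7&1+x^2+x^5+x^7\\ \hline
4&2&1+x^2+x^4+2x^7+x^8+3x^9+x^{10}+2x^{11}+2x^{12}+x^{13}\\
 &&\quad{}+3x^{14}+2x^{15}+x^{16}+2x^{17}+x^{18}+x^{19}+x^{20}\\
 &\geq13&1+x^2+x^4+2x^7+2x^9+x^{11}+x^{12}+x^{14}\\ \hline
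\end{array}
\]
\caption{The theorem for plane curves of low degree.}
\end{figure}

\begin{corollary}\label{cor:torsion}
Let $d\geq2$. If $H^*(\Irr_d,\ZZ)$ has $p$-torsion, then $p$ divides $d\prod_{e=1}^{d-1}\binom{N_e+n}{n}$.
\end{corollary}

\begin{remark}
By universal coefficients, the theorem determines the rank of each group $H^j(\Irr_d,\ZZ)$ and the number of its cyclic summands of $p$-power order, for every $p$. It does not determine the orders of these summands, and we leave that problem open.
\end{remark}

\begin{remark}
We identify the Borel--Moore homology of $\Irr_d$ with the Andr\'e--Quillen homology of an explicit simplicial algebra. This way of using commutative monoids follows Arone--Brantner \cite{AB} and Randal-Williams \cite{RW}. The series $\Phi^{-1}$ is the Hilbert series of the Ext algebra of its homotopy ring (\S\S\ref{sec:koszul}--\ref{sec:hyp}). In characteristic $p$ we need a further argument to pass from Ext to Andr\'e--Quillen homology. It is a product decomposition (\S\ref{sec:simplicial}), modelled on Goerss's Hilton--Milnor theorem \cite{GoHM} and Anick's decompositions of loop spaces \cite{Anick}.
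\end{remark}

\section{Simplicial algebras}\label{sec:simplicial}

\subsection{Definitions}

Let $k=\FF_p$. In this section an \defn{algebra} is a simplicial commutative $k$-algebra with two non-negative gradings, called \defn{weight} and \defn{level}. It is required to equal $k$ in weight zero and to have finite-dimensional homotopy in each weight. Maps are taken in the homotopy category. A class of weight $d$, level $i$ and homotopical degree $m$ has \defn{bidegree} $u=t^dq^i$ and is counted by the monomial $ux^m$.

Let $\AQ_*(A)$ be the homotopy of the indecomposables of a cofibrant model of $A$ \cite{Quillen}, and let $P(A)$ be its Poincar\'e series. A cofibre sequence $A\to A'\to A'\otimes^{\mathbb L}_Ak$ gives a long exact sequence in $\AQ_*$. Attaching cells one weight at a time produces a \defn{minimal model}, with one cell for each basis element of $\AQ_*(A)$. The weight $d$ part of the subalgebra generated by the cells of lower weight is the space of \defn{decomposables} of weight $d$. The homotopy of $A_d$ relative to it is $\AQ_*(A)_d$.

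The suspension $\Sigma A=k\otimes_A^{\mathbb L}k$ is a cogroup, and $P(\Sigma A)=xP(A)$. The graded dual $H(A)$ of $\pi_*\Sigma A$ is a cocommutative Hopf algebra, and we use the same symbol for its Hilbert series. Suppose that the homotopy of $A$ in level $i$ lies in degree $2i$, for all $i$. Then truncation shows that the normalized chain algebra of $A$ is formal. Hence $H(A)=\Ext_{\pi_*A}(k,k)$, with $\Ext^j$ of level $i$ placed in degree $2i+j$.

Let $m\geq2$, with $m$ even or $p=2$. A class $y\in\pi_mA$ has natural divided powers $\gamma_j(y)$ satisfying the usual identities \cite{Cartan,Go}. A nonzero primitive class $y\in\pi_m\Sigma A$ has nonzero divided powers, since an iterated coproduct of $\gamma_j(y)$ contains $y^{\otimes j}$. Let $V_m$ be the simplicial vector space with homotopy $k$ in degree $m$. Then $\pi_{jm}\Sym^jV_m$ is spanned by $\gamma_j$, and $\Sym^jV_2$ has no other homotopy.

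For any $m\geq1$ let $E(m)=k\oplus V_m$ be the square-zero algebra on a generator of some bidegree $u$, and let $G(m)=\Sigma E(m-1)$. When $m\geq 2$ is even or $p=2$, the ring $\pi_*G(m)$ is the divided power algebra on its generator. Maps $A\to E(m)$ correspond to linear forms on the part of $\AQ_m(A)$ of bidegree $u$. We use the following computation, which is due to Goerss \cite{Go} for $p=2$ and to Arone--Brantner \cite[Theorem~8.14]{AB} in general; see also \cite[\S1.2]{BM}.

\begin{theorem}\label{thm:AB}
Let $m\geq1$. If $p=2$ or $m$ is odd, then $P(E(m))=\theta_{m+1}(u)$. If $p$ is odd and $m$ is even, then $P(E(m))=\theta_{m+1}(u)+\theta_{2m+2}(u^2)$.
\end{theorem}

Sorting sequences by their last term gives, for $m\geq2$,
\begin{align}
\theta_{m+1}(u)&=x\theta_m(u)&&\text{($p$ and $m$ odd),}\label{eq:rec0}\\
\theta_{m+1}(u)&=x\theta_m(u)+x^2\theta_{2m}(u^2)&&(p=2),\label{eq:rec2}\\
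\theta_{m+1}(u)&=x\theta_m(u)+x^2\theta_{3m}(u^3)+x\theta_{3m+2}(u^3)&&\text{($p=3$, $m$ even).}\label{eq:rec3}
\end{align}

\begin{lemma}\label{lem:extend}
Let $m\geq2$, with $m$ even or $p=2$, and let $y\in\pi_mA$ have weight $d$. Suppose that for all $j\geq2$ the homotopy of $A$ in weight $jd$ vanishes below degree $jm$. Then some map $G(m)\to A$ carries the generator to $y$.
\end{lemma}

\begin{proof}
We have $P(G(m))=x\theta_m(u)$, and the sequences defining $\theta_m$ satisfy $i_j+1\leq p^{a-j}(p-1)m$. So a cell of weight $p^ad$ has dimension $m+\sum(i_j+1)\leq p^am$, and its attaching map is null in $A$.
\end{proof}

\subsection{Spherical classes}

An element of $H(A)$ is \defn{spherical} if it is induced by a map $\Sigma A\to E(m)$. The spherical classes span a graded subspace of the primitives, namely the image of the dual of $\AQ_*(A)$. Each one is the image of the generator of $H(E(m-1))$ under a map $A\to E(m-1)$.

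Write $T=\Sigma A$. For any algebra $Z$ the set $[T,Z]$ is a group, whose law induces convolution on homotopy. If $I$ is an ideal of positive weight in $Z$, then a map $T\to Z$ which becomes trivial in $Z/I$ factors through $k\oplus I$. If moreover $I^2=0$, then every homogeneous linear form on $\pi_*I$ comes from a map to some $E(m)$, and so pulls back to a spherical class.

\begin{lemma}\label{lem:spherical}
\hfill
\begin{enumerate}
\item If $h\in H(A)$ is primitive and $f$ is spherical, then the graded commutator $[h,f]$ is spherical.
\item Let $\delta$ be any $\ZZ$-grading of $A$ compatible with weight and level. If $h\in H(A)$ is homogeneous and $p\nmid\delta(h)$, then $h$ is congruent to a spherical class modulo decomposables.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be the antipode. For (1), take $Z=T\otimes E(m)$ and $I=T\otimes V_m$. Let $a,b\in[T,Z]$ be the inclusion of the first factor and the map given by $f$. Then $aba^{-1}$ is trivial in $Z/I$. The linear form $h$ on $\pi_*I$ pulls back to $\sum\pm h'f\chi(h'')=[h,f]$.

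For (2), let $I$ be a copy $\varepsilon\bar T$ of the augmentation ideal, and take $Z=T\oplus I$ with $\varepsilon^2=0$. Let $a$ be the inclusion and let $b(y)=y+\varepsilon\,\delta(y)y$. Then $a^{-1}b$ is trivial in $Z/I$. Now $h$ pulls back to $\sum\chi(h')\delta(h'')h''$, which is $\delta(h)h$ modulo decomposables.
\end{proof}

The expression in the proof of (2) is the classical Dynkin operator.

\begin{proposition}\label{prop:pbw}
Let $\pi_0A=k$, and let $J_1,\ldots,J_c$ be retracts of $A$ such that $J_i\to A\to J_j$ is trivial for $i\neq j$. Suppose that each $H(J_j)\subset H(A)$ has a set of primitive generators, and that commutators of generators belonging to different $J_j$ are spherical. If $H(A)$ is generated by the $H(J_j)$ and by spherical classes, then
\[
P(A)=\Theta(H(A))-\sum_j\big(\Theta(H(J_j))-P(J_j)\big).
\]
\end{proposition}

\begin{proof}
Write $H=H(A)$. Let $\rho_j\colon H\to H(J_j)$ be the projections, and let $L$ be the span of the spherical classes killed by all of them. If $f$ is spherical then $f-\sum\rho_jf\in L$, so $H$ is generated by $L$ and the $H(J_j)$. By Lemma~\ref{lem:spherical}(1), $HL$ is a two-sided ideal, and the $H(J_j)$ commute modulo this ideal. Induction on weight gives
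\[
H=H(J_1)\cdots H(J_c)\,U,
\]
where $U$ is the subalgebra generated by $L$. Choose an ordered homogeneous basis $f_\alpha$ of $L$, with degrees $m_\alpha$. Since $L$ is closed under commutators, $U$ is spanned by the ordered monomials in the $f_\alpha$, where $f_\alpha$ occurs at most once if $p$ and $m_\alpha$ are odd.

In that case let $T_\alpha=E(m_\alpha)$, and let $\Sigma A\to T_\alpha$ represent $f_\alpha$. Otherwise let $T_\alpha=G(m_\alpha)$, and let $\Sigma A\to T_\alpha$ be the suspension of the map $A\to E(m_\alpha-1)$ attached to $f_\alpha$. Multiplying these maps using the cogroup structure gives
\[
\psi\colon\Sigma A\to\bigotimes_j\Sigma J_j\otimes\bigotimes_\alpha T_\alpha .
\]
(In any bounded range of weights only finitely many factors matter.) The dual of $\psi_*$ is the multiplication of ordered monomials, so $\psi_*$ is injective.

The image of $\psi_*$ is a subalgebra which is closed under divided powers and contains each $\pi_*\Sigma J_j$. Since the $f_\alpha$ are linearly independent, it contains the generator of each $T_\alpha$, up to a polynomial in classes from the $\Sigma J_j$ and divided powers of generators of lower weight. By induction on weight $\psi_*$ is onto, so $\psi$ is an equivalence.

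If $f_\alpha$ has bidegree $u$, then $\pi_*T_\alpha$ has series $\phi_{m_\alpha}(u)$. Also $P(T_\alpha)=x\theta_{m_\alpha}(u)$ by Theorem~\ref{thm:AB} and \eqref{eq:rec0}. The formula follows, because $P$ is additive on tensor products.
\end{proof}

\subsection{The primes $2$ and $3$}

The cofibre sequences below are algebraic versions of the fibrations of James and Toda \cite{Toda}; compare \cite{AB}.

\begin{proposition}\label{prop:J}
Let $J$ be an algebra whose homotopy has basis $1,z,\gamma_2(z),\ldots,\gamma_s(z)$, where $z$ has even degree $m\geq2$ and bidegree $u=tq^{m/2}$.
\begin{enumerate}
\item If $p=3$ and $s=2$, then $\Theta(H(J))-P(J)=(1+x)\,\theta_{3m+2}(u^3)$.
\item If $p=2$ and $s\in\{2,3\}$, then $\Theta(H(J))-P(J)=(1+x)\,x\,\theta_{2m}(u^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $J$ vanishes in weights above $s$. Let $\zeta\in\Ext^1$ be dual to $z$. The algebra $H(J)$ is generated by $\zeta$ and a second primitive class $\eta$. In case (1) it is the Ext algebra $k[\zeta,\eta]/(\zeta^2)$ of $k[z]/(z^3)$, and $\eta\in\Ext^2$ has weight $3$. In case (2), $\eta\in\Ext^1$ is dual to $\gamma_2(z)$, and $H(J)$ is the free associative algebra for $s=2$ and the polynomial ring for $s=3$.

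Let $p=3$. Lemma~\ref{lem:extend} gives maps
\[
G(3m)\to G(m)\to J,\qquad G(3m+2)\to\Sigma J\to E(m+1),
\]
in which the generators of the left-hand terms go to $\gamma_3(z)$ and to the class dual to $\eta$. The composites are trivial. In both cases the homotopy of the middle term is free over that of the left term, with the homotopy of the right term as quotient. So these are cofibre sequences, and coefficientwise
\[
P(J)\leq x\theta_m(u)+x^2\theta_{3m}(u^3),\qquad x\theta_{m+1}(u)\leq xP(J)+x^2\theta_{3m+2}(u^3).
\]
By \eqref{eq:rec3} both are equalities. Since $\Theta(H(J))=\theta_{m+1}(u)+\theta_{3m+2}(u^3)$, this proves (1).

Let $p=2$. In the same way there is a cofibre sequence $G(2\ell)\to G(\ell)\to E(\ell)$ for every $\ell\geq2$. By \eqref{eq:rec2}, its first map is zero on $\AQ_*$ and its second map is injective on $\AQ_*$. If $s=3$, then $J$ is the cofibre of $G(4m)\to G(2m)\to G(m)$, so $P(J)=x\theta_m(u)+x^2\theta_{4m}(u^4)$. We have $\Theta(H(J))=\theta_{m+1}(u)+\theta_{2m+1}(u^2)$, and two applications of \eqref{eq:rec2} give (2).

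Now let $s=2$. The weight two part of $J$ gives a map $\iota\colon E(2m)\to J$; let $F$ be its cofibre. Then $H(F)$ is the Hopf kernel of $k\langle\zeta,\eta\rangle\to k[\eta]$. It is generated by the classes $\operatorname{ad}(\eta)^j\zeta$, which have odd weight. Lemma~\ref{lem:spherical}(2) and Proposition~\ref{prop:pbw} give
\[
P(F)=\Theta(H(F))=\Theta(H(J))-P(E(2m)).
\]
By the long exact sequence, $\Theta(H(J))-P(J)$ is $1+x$ times the series of the kernel of $\iota_*$ on $\AQ_*$. It remains to show that this kernel is the subspace $\AQ_*(G(2m))$, whose series is $x\theta_{2m}(u^2)$.

A map $G(2m)\to J$ is determined by the image of the generator, because $J$ vanishes in weights above two. So $G(2m)\to E(2m)\to J$ factors through $G(2m)\to G(m)$ and is zero on $\AQ_*$. For the reverse inclusion consider
\[
\kappa\colon E(2m)\to\Sigma G(4m)\to\Sigma E(4m)=G(4m+1)\to E(4m+1).
\]
The last two maps are injective on $\AQ_*$, so the kernel of $\kappa_*$ is $\AQ_*(G(2m))$. It suffices to extend $\kappa$ over $J$. The map $\kappa$ is a linear form on the weight four part of $\AQ_{4m+1}(E(2m))$, which is the line $\pi_{4m}\Sym^2V_{2m}$. So we must show that $\gamma_2(\gamma_2(z))$ is nonzero in the weight four decomposables of $J$.

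Let $G'$ be obtained from $G(m)$ by attaching one cell to kill $\gamma_3(z)$. The map $G'\to J$ is an equivalence in weights at most three, so those decomposables map to $G'$. The weight four part of $G'$ is the cone of multiplication by $\gamma_3(z)$ from weight one to weight four of $G(m)$. This map is zero, since $z\gamma_3(z)=4\gamma_4(z)$. Hence $\gamma_2(\gamma_2(z))=\gamma_4(z)$ is nonzero in $\pi_*G'$.
\end{proof}

\begin{lemma}\label{lem:eta}
Let $p=3$, and let $A\to J$ and $A\to J'$ be maps to two algebras as in Proposition~\ref{prop:J}(1). Then $[\eta,\eta']$ is spherical in $H(A)$.
\end{lemma}

\begin{proof}
Let $Y$ be the quotient of $\Sigma J$ by its part of weight at least four. Its homotopy has basis $1,\sigma,\varphi$, where $\sigma$ has weight $1$ and degree $m+1$, and $\varphi$ has weight $3$ and degree $3m+2$. Define $Y'$ likewise, and let $I\subset Y\otimes Y'$ be the product of the augmentation ideals. The quotient by $I$ is the categorical product of $Y$ and $Y'$. So the commutator of the two maps $\Sigma A\to Y\otimes Y'$ factors through $k\oplus I$, and $\eta\otimes\eta'$ pulls back to $[\eta,\eta']$. It suffices to show that $\varphi\otimes\varphi'$ is nonzero in $\AQ_*(k\oplus I)$.

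Grade $I$ by the pair of weights. Its homotopy lies in the pairs $(1,1)$, $(1,3)$, $(3,1)$ and $(3,3)$. The decomposables in $(3,3)$ only involve cells in $(1,1)$ and $(2,2)$. These are the cells of weight at most two of $E(e)$, where $e=m+m'+2$ is even. The class $\varphi\otimes\varphi'$ has degree $3e-2$, and in that degree the homotopy of the decomposables is $\AQ_{3e-1}(E(e))_3$. By Theorem~\ref{thm:AB}, a class there would have $i_1=2e-2\equiv2\bmod4$, which is not allowed.
\end{proof}

\section{Koszul algebras of divided powers}\label{sec:koszul}

In this section rings are ordinary commutative $k$-algebras with a connected grading called \defn{length}. A module $M$ in lengths $\geq 0$ is \defn{Koszul} if $\Tor_j(M,k)$ lies in length $j$ for all $j$, and a ring is Koszul if $k$ is a Koszul module. We write $M(1)$ for $M$ with lengths lowered by one.

\subsection{A criterion}

The next lemma is a variant of the Koszul filtrations of \cite{CTV}. Let $K\to D$ be a surjection onto a Koszul ring, with kernel $I$. Call a $K$-module \defn{admissible} if it is a finite iterated extension of modules of the following two kinds: Koszul $D$-modules, and modules $M$ with a map $K\to M$ which is injective on $I$ and for which $M/I$ is a Koszul $D$-module. For example, $K$ is admissible.

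\begin{lemma}\label{lem:criterion}
If $I(1)$ is admissible, then $K$ is Koszul and every admissible module is Koszul over $K$.
\end{lemma}

\begin{proof}
Say that $M$ is $j$-linear if $\Tor_i^K(M,k)$ lies in length $i$ for $i\leq j$. Suppose that all admissible modules are $(j-1)$-linear, which is vacuous for $j=0$. Applying this to $I(1)$ shows that $D$ is $j$-linear. By the change of rings spectral sequence, so is every Koszul $D$-module. For a module of the second kind, the inclusion $I\to M$ factors through $K$ and is zero on $\Tor^K(-,k)$. So $\Tor^K(M,k)$ injects into $\Tor^K(M/I,k)$. Hence all admissible modules, including $k$, are $j$-linear.
\end{proof}

In particular, if $M$ is a Koszul module over a Koszul ring $D$, then the square-zero extension of $D$ by $M$, with $M_0$ placed in length one, is Koszul.

\subsection{The construction}

Let $\Gamma$ be the divided power algebra with basis $\gamma_0,\gamma_1,\ldots$, where $\gamma_i$ has level $i$, and let $\Gamma_{\leq N}$ be the span of $\gamma_0,\ldots,\gamma_N$. The product $\gamma_i\gamma_j$ is nonzero exactly when $i+j$ has no carries. So each base $p$ digit of the index defines a grading of $\Gamma$. We grade $\Gamma[t]$ by length, with $t$ in length one.

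\begin{proposition}\label{prop:K}
For each $n\geq0$ there are a Koszul ring $K$ and Koszul $K$-modules $M(N)$, $N\geq0$, graded by level and equipped with a ring map $K\to\Gamma[t]$ and $K$-linear maps $M(N)\to\Gamma[t]$, with the following properties.
\begin{enumerate}
\item $M(N)_r$ has dimension one in each level $0,\ldots,f_r(N)$ and vanishes in other levels. The same holds for $K_{r+1}$ with $N=n$.
\item The maps identify $K_1$, $K_2$, $M(N)_0$ and $M(N)_1$ with $\Gamma_{\leq n}t$, $\Gamma_{\leq f_1(n)}t^2$, $\Gamma_{\leq N}$ and $\Gamma_{\leq f_1(N)}t$. In particular we may regard $t$ as an element of $K_1$.
\item If $n=2$, then $t$ is a nonzerodivisor on $K$ and on every $M(N)$. If $p=2$, then $t\colon K_2\to K_3$ is bijective. If $p=3$, then $K$ carries the digit gradings, and the part of $K_3$ in which all of them are divisible by $3$ is spanned by $t^3$ and the $(\gamma_\nu t)^3$ with $\nu\in\mathcal N$.
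\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the number of digits, starting from $K=M(0)=k[t]$ when $n=N=0$. Let $Q$ be a power of $p$, and write $n=aQ+n'$ and $N=bQ+N'$ with $a,b<p$ and $n',N'<Q$. Let $\Lambda=\Gamma_{<Q}$ and $y=\gamma_Q$, so that $\Gamma_{<pQ}=\Lambda[y]/(y^p)$. The definition of the carry numbers gives
\[
f_r(N)=\begin{cases}pQ-1&\text{if $r\geq1$ and $a+b\geq p$, or $r\geq2$ and $2a\geq p$,}\\
(ra+b)Q+f'_r(N')&\text{otherwise,}\end{cases}
\]
where $f'$ is formed with $n'$.

\emph{The case $2a<p$.} Let $D$ and $L$ be the ring and module attached to $n'$ and $N'$. They map to $\Lambda[t]$. For $\beta\geq0$ and any graded $D$-module $L'$ with a map to $\Lambda[t]$, define $F_\beta(L')$ by
\[
F_\beta(L')_r=y^{ra+\beta}L'_r\ \oplus\bigoplus_{j<ra+\beta}y^j\Lambda ,
\]
where $y$ is now an indeterminate. We multiply two top terms using the action of $D$, and we compute all other products in $\Lambda[y]$ using the maps to $\Lambda[t]$. This makes $K=F_0(D)$ a ring and each $F_\beta(L')$ a $K$-module. Let $I$ be the kernel of $K\to D$. If $a=0$ then $K=D$, so leading zeros of $n$ do not affect $K$.

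Suppose that $L'$ is Koszul and that some element of $L'_0$ maps to $1$. We claim that $F_\beta(L')$ is admissible. For $\beta=0$ that element defines a map $K\to F_0(L')$ which is injective on $I$, and the quotient by $I$ is $L'$. For $\beta>0$ there is an exact sequence
\[
0\to F_{\beta-1}(\Lambda[t])\to F_\beta(L')\to L'\to0 .
\]
Here $\Lambda[t]$ is a Koszul $D$-module: multiplication by $t$ is injective on it and zero on $\Tor^D(-,k)$, so its $\Tor$ injects into that of $\Lambda[t]/t\cong k^Q$. The claim follows by induction on $\beta$. Since $I(1)=F_{a-1}(\Lambda[t])$ for $a\geq1$, Lemma~\ref{lem:criterion} shows that $K$ and these modules are Koszul.

If $a+b<p$ we take $M(N)=F_b(L)$. Otherwise we take the quotient of $F_b(L)$ by the submodule $M'$ spanned by the terms divisible by $y^p$. In that case
\[
M'(1)\cong F_{a+b-p}\big(L_{\geq1}(1)\big).
\]
The truncation $L_{\geq1}(1)$ is a Koszul $D$-module, so $M'(1)$ and hence $M(N)$ are Koszul. The maps to $\Gamma[t]$ send $y$ to $\gamma_Q$. Properties (1) and (2) follow from the construction and the formula for $f_r$.

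\emph{The case $2a\geq p$.} Let $K\subset\Gamma[t]$ be the subring generated by $\Gamma_{\leq n}t$, and let $M(N)=K\,\Gamma_{\leq N}$. We have $K_r=\Gamma_{<pQ}t^r$ for $r\geq2$, and
\[
\Gamma_{\leq n}\Gamma_{\leq N}=y^{a+b}\,\Gamma_{\leq n'}\Gamma_{\leq N'}+\sum_{j<a+b}y^j\Lambda .
\]
This gives (1) and (2). Let $I$ be the ideal generated by $\Gamma_{<aQ}t$. Then $I(1)=M(aQ-1)$, and $D=K/I$ vanishes in lengths above one. So $D$ is Koszul, as is every $D$-module generated in length zero.

For $N\geq1$ we have $\Gamma_{<aQ}\gamma_N\subset\Gamma_{\leq n}\Gamma_{<N}$. Indeed the left side lies in $\sum_{j<a+b}y^j\Lambda$. This sum is $\Gamma_{<aQ}\gamma_0$ if $b=0$, and it is spanned by the $y^j\Gamma_{<bQ}$ with $j\leq a$ if $b\geq1$. Thus $M(N)/M(N-1)$ is a cyclic $D$-module generated in length zero. Since $M(0)=K$, every $M(N)$ with $N<pQ$ is admissible, and Lemma~\ref{lem:criterion} applies.

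\emph{Property (3).} If $n=2$, then $K$ and $M(N)$ are direct sums of submodules of $k[y,t]$ or $\Gamma[t]$. If $p=2$, a leading digit of $n$ puts us in the second case. Let $p=3$, and give $y$ the digit degrees of $\gamma_Q$. If $a=2$, then $K_3=\Gamma_{<3Q}t^3$, and only $t^3$ has all digit degrees divisible by $3$. If $a=1$, then $K_3=y^3D_3\oplus\bigoplus_{j<3}y^j\Lambda$, and we obtain $t^3$ together with the contribution of $D_3$. The assertion follows by induction.
\end{proof}

\subsection{Rings with $\mathfrak m^3=0$}

From now on rings also have a weight grading, with finite-dimensional pieces. In formulas a graded vector space stands for its Hilbert series, in which $t$ records weight and $w$ records level. The first half of the next proof is L\"ofwall's description of the Ext algebra \cite{Lof}.

\begin{lemma}\label{lem:short}
Let $\tK$ be a Koszul ring, and let $t\in\tK_1$ have weight one and level zero. Suppose that $t\neq 0$ acts injectively on $\tK_1$ and $\tK_2$. Let $S$ be obtained from $\tK/(t,\tK_3)$ by adding or removing generators of length one which are annihilated by the maximal ideal. Then $H=\Ext_S(k,k)$ satisfies
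\[
H^{-1}=1-x(S-1)+(1+x^{-1})\sum_{r\geq2}(-x)^r(\tK_r-t\tK_{r-1}),
\]
where $x$ also records homological degree. The algebra $H$ is generated by $\Ext^1$, by classes in $\Ext^2$ indexed by a basis of $\tK_3/t\tK_2$, and by classes in $\Ext^3$ indexed by a basis of the kernel of $t$ on $\tK_3$. For any further grading, these classes have the degree of the basis element, increased by that of $t$ in the last case.
\end{lemma}

\begin{proof}
Let $R\subset H$ be the subalgebra generated by $\Ext^1$. It is the quadratic dual of $S$. It is also a Hopf subalgebra, so $H$ is free over $R$ \cite{MM}. Define $W$ by the exact sequence
\[
0\to W\to R\otimes S_2^*\to R\otimes S_1^*\to R^+\to0 .
\]
Apply $\Ext_S(-,k)$ to $0\to S_2\to\mathfrak m\to S_1\to0$. The connecting map is obtained from the middle map above by extending scalars to $H$. This gives an exact sequence of left $H$-modules
\[
0\to H\otimes_RR^+\to H^+\to H\otimes_RW\to0,
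\]
in which the last map lowers homological degree by one if $S_2^*$ is placed in degree $1$ on the left and $0$ on the right. Hence $H$ is generated by $S_1^*$ and by lifts of $k\otimes_RW=\Tor_3^R(k,k)$, an element of length $\ell$ lifting to $\Ext^{\ell-1}$. Taking Hilbert series in the two sequences gives
\begin{equation}\label{eq:lof}
H^{-1}=1-x(S_1+S_2)+(1+x^{-1})(R^{-1}-1+xS_1).
\end{equation}
A generator annihilated by $\mathfrak m$ is a free generator of $R$, and it affects neither $\Tor_3^R(k,k)$ nor $R^{-1}-1+xS_1$. So we may assume that $S=\tK/(t,\tK_3)$.

Let $\widetilde R=\Ext_{\tK}(k,k)$, so that $\Ext_{\widetilde R}(k,k)=\tK$. The map $k[t]\to\tK$ induces a surjection of Hopf algebras $\widetilde R\to k[\tau]/(\tau^2)$; let $R'$ be its Hopf kernel. Then $\widetilde R$ is free over $R'$, and $\Ext_{R'}(k,k)=\Ext_{\widetilde R}(k[\tau]/(\tau^2),k)$. The long exact sequence gives
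\[
0\to\tK_r/t\tK_{r-1}\to\Ext^r_{R'}(k,k)\to\ker(t\,|\,\tK_r)\to0,
\]
with the outer terms in lengths $r$ and $r+1$. The cases $r=1,2$ show that $R'$ is quadratic and equal to $R$. The case $r=3$ gives the list of generators. Finally $R^{-1}=(1+xt)\sum_r(-x)^r\tK_r$, and we substitute this in \eqref{eq:lof}.
\end{proof}

\section{The algebra of hypersurfaces}\label{sec:hyp}

Let $X_d=\PP^{N_d}(\CC)$ and $\Red_d=X_d\setminus\Irr_d$. Multiplication of forms makes $X=\bigsqcup_{d\geq0}X_d$ a commutative monoid. Let $A=k[\Sing X]$, with $X_d$ in weight $d$.

\subsection{Indecomposables}

\begin{proposition}\label{prop:AQ}
For $d\geq1$ we have $\AQ_*(A)_d\cong H_*(X_d,\Red_d;k)$. This is the dual of $H^*_c(\Irr_d,k)$.
\end{proposition}

\begin{proof}
Let $X^{(d)}$ be the closed submonoid of hypersurfaces whose components have degree at most $d$. We construct simplicial commutative monoids $F^{(d)}$, free in each simplicial dimension, with homology isomorphisms $F^{(d)}\to\Sing X^{(d)}$. Let $F^{(0)}$ be trivial. The weight $d$ part $Z$ of $F^{(d-1)}$ maps to $\Sing\Red_d$ by a homology isomorphism. Factor $Z\to\Sing X_d$ as an inclusion $Z\subset Y$ followed by a weak equivalence. Let $F^{(d)}$ be obtained from $F^{(d-1)}$ by freely adjoining the simplices of $Y$ outside $Z$.

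Filter $F^{(d)}$ by the number of new generators, and $X^{(d)}$ by the number of components of degree $d$, counted with multiplicity. In each weight the second filtration is by closed algebraic sets, so its pairs can be triangulated. The $j$th quotients are
\[
F^{(d-1)}_+\wedge(Y/Z)^{\wedge j}/\Sigma_j\qquad\text{and}\qquad X^{(d-1)}_+\wedge(X_d/\Red_d)^{\wedge j}/\Sigma_j .
\]
For the second, unique factorization gives a continuous bijection of compact Hausdorff spaces in each weight. Symmetric powers preserve homology isomorphisms \cite{Dold}, so $F^{(d)}\to\Sing X^{(d)}$ is a homology isomorphism. Thus $k[\bigcup F^{(d)}]$ is a cofibrant model of $A$. Its indecomposables of weight $d$ are the reduced chains of $Y/Z$.
\end{proof}

Let $C^i=\Sym^iV_2$, placed in level $i$, so that $\pi_*\Sym V_2=\Gamma$. Define
\[
B=\bigoplus_{d\geq0}\ \bigoplus_{i\leq N_d}C^it^d\ \subset\ (\Sym V_2)[t].
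\]

\begin{proposition}\label{prop:model}
After forgetting level, $A$ is equivalent to $B$.
\end{proposition}

\begin{proof}
Choose a hyperplane $t\in X_1$, and let $A'=A/(t-1)$. This is the colimit of the $A_d$ along multiplication by $t$, which is induced by linear embeddings. So $\pi_*A'=H_*(\PP^\infty,k)$, and $\pi_*A_d$ is its part of degree at most $2N_d$. Multiplication of binary linear forms $(\PP^1)^i\to\PP^i$ has degree $i!$. Therefore the $i$th divided power of the class of a line is the class of $\PP^i$, first over $\ZZ$ and then over $k$. It follows that $\Sym V_2\to A'$ is an equivalence.

We obtain a map from a minimal model of $A$ to $A'[t]\simeq(\Sym V_2)[t]$. By Proposition~\ref{prop:AQ}, the cells of weight $d$ have dimension at most $2N_d$. In weight $d$, the homotopy of $(\Sym V_2)[t]$ relative to $B$ vanishes up to degree $2N_d+1$. So the map deforms into $B$ cell by cell, and the resulting map is an isomorphism on homotopy.
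\end{proof}

Since $B$ is free over $k[t]$, the algebra $C=B/tB$ satisfies
\begin{equation}\label{eq:BC}
P(B)=t+P(C).
\end{equation}
We have $C=\bigoplus_iC^i$, where $C^i$ has weight $\wt(i)=\min\{d:i\leq N_d\}$. Call a pair $\{i,j\}$ of positive integers \defn{additive} if $\wt(i)+\wt(j)=\wt(i+j)$. The ring $S=\pi_*C$ has a basis $e_0,e_1,\ldots$, with $e_ie_j=\binom{i+j}{i}e_{i+j}$ for additive pairs and $e_ie_j=0$ for other pairs of positive integers.

For $a,b\geq2$ and $n\geq3$, convexity gives $N_{a+b-1}-N_a-N_b\geq N_3-2N_2>0$. For $n=2$ the left side equals $(a-1)(b-1)-2$. So the additive pairs are the $\{i,j\}$ with
\[
i\leq n\quad\text{and}\quad j\leq N_d<i+j\quad\text{for some $d\geq1$,}
\]
together with $\{5,5\}$ when $n=2$. Moreover $N_{d+1}-N_d\geq2n$ for $d\geq1$ unless $(n,d)=(2,1)$. Hence the sum of an additive pair does not belong to an additive pair, with the single exception of $2+2\in\{2,4\}$ for $n=2$.

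\subsection{The Ext algebra}

Let $\delta_0$ be the grading of $C$ which is $1$ on $C^i$ for $i>2n$ if $n\geq3$, and for $i\geq12$ if $n=2$, and which is $0$ on the other $C^i$. Let $K$ and $M(N)$ be as in Proposition~\ref{prop:K}. We write $\xi_i$ for the linear form dual to $e_i$.

\begin{proposition}\label{prop:ext}
The algebra $H(C)=\Ext_S(k,k)$ has Hilbert series $\Phi^{-1}$. It is generated by $\Ext^1$, by classes with $\delta_0=1$, and by the following classes.
\begin{enumerate}
\item If $n\geq3$: classes of weight $3$ indexed by $K_3/tK_2$, and classes of weight $4$ indexed by the kernel of $t$ on $K_3$.
\item If $n=2$ and $p\geq5$: classes whose weight and level are among $(3,5)$, $(3,6)$, $(4,8)$, $(4,9)$, $(5,11)$, $(5,12)$, $(5,13)$ and $(6,15)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tK$ be the square-zero extension of $K$ by $\bigoplus_{d\geq2}M(N_d)$, where $M(N_d)_r$ has length $r+1$ and weight $d+r$. It is Koszul, and by Proposition~\ref{prop:K}(2) the element $t$ acts injectively in lengths one and two. For $r\geq1$ we have
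\[
\tK_{r+1}-t\tK_r=\sum_{d\geq1}\langle f_{r-1}(N_d),f_r(N_d)\rangle t^{d+r}.
\]

Suppose that $n\geq3$. By the list of additive pairs, $S$ and $\tK/(t,\tK_3)$ differ only by generators annihilated by the maximal ideal. Lemma~\ref{lem:short} then gives both assertions. The same argument applies when $n=2$ and $p\leq3$, because then $e_2^2=6e_4$ and $e_5^2=252e_{10}$ vanish. In that case $f_1(N)=f_2(N)$ for $N=2,5,9$ and $t$ is a nonzerodivisor, so $K$, $M(5)$ and $M(9)$ contribute no generators outside $\Ext^1$.

Now let $n=2$ and $p\geq5$. Then $K_r$ is the space of polynomials of degree at most $2r$ in $y$.

If $p=5$, then $e_2e_4=15e_6=0$, while $e_1e_5$, $e_2e_5$ and $e_5^2$ are nonzero. We replace $K\oplus M(5)$ by the polynomial ring $K[v]$, with $v$ of length one, weight $2$ and level $5$, acting by zero on the other modules. The new $\tK$ is Koszul and Lemma~\ref{lem:short} applies to $S$. The terms linear in $v$ contribute what $M(5)$ did, since $f_r(5)=5+2r$. The higher powers of $v$ contribute
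\[
(1+x^{-1})\cdot\frac{1-xtw}{1+xtw^2}\cdot\frac{(xt^2w^5)^2}{1+xt^2w^5}=\epsilon .
\]
The bidegrees of $K[v]_3/tK[v]_2$ appear in (2), and $M(9)$ contributes no generators outside $\Ext^1$ because $f_r(9)=9$.

If $p\geq7$, let $S^0$ be obtained from $S$ by declaring $e_2e_4=e_5^2=0$. This is the associated graded ring for the filtration that places $e_i$ in degree $0$, $1$ or $3$ according as $i\leq4$, $5\leq i\leq7$ or $i\geq8$. Replace $M(5)$ by $K/(21\gamma_2t)$, with its generator in weight $2$ and level $5$. This module is $K$ or the quotient of $K$ by a nonzerodivisor of length one, so it is Koszul. The element $t$ acts injectively on it, and its $r$th piece occupies the levels from $5$ to $f_r(5)$. Since $e_1e_5=6e_6$ and $e_2e_5=21e_7$, Lemma~\ref{lem:short} applies to $S^0$, and it shows that $\Ext_{S^0}(k,k)$ has series $\Phi^{-1}$.

The filtration of the cobar complex gives a multiplicative spectral sequence from $\Ext_{S^0}(k,k)$ to $\Ext_S(k,k)$. It remains to show that each generator is the leading term of a cocycle for $S$. The two cobar differentials agree on every letter except $\xi_6$ and $\xi_{10}$, and these two letters are not cocycles for $S^0$. Generators coming from $M(N_d)$ with $d\geq4$ involve no $\xi_i$ with $5\leq i\leq11$, because counting such letters is a grading of $S^0$. The remaining generators outside $\Ext^1$ are quadratic in the letters. There is one in each of $(3,5)$ and $(3,6)$, in $(4,8)$ and $(4,9)$ if $p\neq7$, and in $(5,12)$ and $(5,13)$ if $p\neq11$. Only those in $(4,8)$ and $(5,12)$ can involve $\xi_6$ or $\xi_{10}$. For these we use
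\[
\sum_{0<i<8}\binom8i\xi_i\xi_{8-i}\qquad\text{and}\qquad\sum_{0<i<12,\ i\neq6}\binom{12}i\xi_i\xi_{12-i}.
\]
The triples of indices with these total weights and levels are $\{1,2,5\}$, $\{2,2,4\}$, $\{1,2,9\}$, $\{2,2,8\}$ and $\{2,5,5\}$. Any two members of one of these triples form an additive pair, so associativity in $\Gamma$ shows that both sums are cocycles for $S$. Their leading terms contain $56\,\xi_3\xi_5$ and $220\,\xi_3\xi_9$, which are nonzero for the primes in question. There are no coboundaries in these bidegrees, and $e_3$ is decomposable. So the leading terms are indecomposable in $\Ext_{S^0}(k,k)$ and represent the required generators.
\end{proof}

\section{Betti numbers and torsion}

\subsection{Removing null products}

The multiplication of $C$ has one component $C^i\otimes C^j\to C^{i+j}$ for each additive pair, or $\Sym^2C^i\to C^{2i}$ if $i=j$. It is null-homotopic exactly when $p$ divides $\binom{i+j}{i}$, or $\frac12\binom{2i}{i}$ if $i=j$, since the latter is the coefficient of $e_{2i}$ in $\gamma_2(e_i)$.

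Apart from $\{2,2\}$ and $\{2,4\}$ when $n=2$, no component enters into a triple product. Such a component may be changed by a homotopy without changing the homotopy type of $C$: replacing its target by the path object gives an algebra which maps to both versions by equivalences. We replace each such null-homotopic component by zero and keep the name $C$. The additive pairs which remain are called \defn{active}.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:AQ} and \ref{prop:model} and equation \eqref{eq:BC}, the first assertion follows from
\begin{equation}\label{eq:goal}
P(C)=\Theta(H(C))-(1+x)\Delta ,
\end{equation}
since $H(C)=\Phi^{-1}$. We check the hypotheses of Proposition~\ref{prop:pbw} on the generators of Proposition~\ref{prop:ext}.

By Lemma~\ref{lem:spherical}(2), a generator may be replaced by a spherical one if $\delta_0=1$, or if its weight or level is prime to $p$. The space $\Ext^1$ is spanned by the $\xi_i$ with $e_i$ indecomposable. If $i$ is not the sum of an active pair, then $C\to k\oplus C^i$ is a map of algebras and $\xi_i$ is spherical. Recall that $\frac12\binom{2j}{j}$ is odd exactly when $j$ is a power of $2$. So an indecomposable $e_i$ has $i$ equal to the sum of an active pair in only two cases: when $p=2$ and $i=2Q$, with $Q$ the largest power of $2$ not exceeding $n$, and when $(n,p)=(2,3)$ and $i\in\{4,6\}$.

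\emph{The case $p\geq5$.} Every class in Proposition~\ref{prop:ext}(1) or (2) has weight or level prime to $p$. So $H(C)$ is generated by spherical classes, and \eqref{eq:goal} follows.

\emph{The case $p=2$.} By Proposition~\ref{prop:K}(3), the only generator left is $\xi_{2Q}$. Let $J=k\oplus C^Q\oplus C^{2Q}$ if $n\geq3$, and let $J=k\oplus C^2\oplus C^4\oplus C^6$ if $n=2$. The only active pair with sum $2Q$ is $\{Q,Q\}$, and $\{1,5\}$ is not active when $n=2$. So $J$ is a subalgebra whose complement is an ideal, and hence a retract. Since $\xi_{2Q}\in H(J)$, Propositions~\ref{prop:pbw} and \ref{prop:J}(2) give \eqref{eq:goal}.

\emph{The case $p=3$ and $n\geq3$.} Active pairs have no carries, so each ternary digit is a grading of $C$. By Lemma~\ref{lem:spherical}(2) and Proposition~\ref{prop:K}(3), the only generators left are those indexed by $(\gamma_\nu t)^3$ with $\nu\in\mathcal N$. There is one in each of the corresponding multidegrees.

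For $\nu\in\mathcal N$ we have $\nu\leq n<2\nu$, and $\{\nu,\nu\}$ is active. It is the only active pair with sum $2\nu$. Indeed the larger member $i$ of such a pair satisfies $\nu\leq i\leq n$, so it begins with the same digits as $\nu$. Its later digits vanish, because those of $2\nu$ do and there are no carries. Hence the algebras $J_\nu=k\oplus C^\nu\oplus C^{2\nu}$ are retracts of $C$, and the composites between different ones are trivial.

The class $\eta_\nu\in H(J_\nu)$ is indecomposable in $H(C)$, so it can serve as the generator indexed by $(\gamma_\nu t)^3$. The classes $\zeta_\nu$ are spherical. The commutator hypothesis therefore follows from Lemmas~\ref{lem:spherical}(1) and \ref{lem:eta}. Propositions~\ref{prop:pbw} and \ref{prop:J}(1) give \eqref{eq:goal}.

\emph{The case $p=3$ and $n=2$.} Here $\mathcal N$ is empty and $\xi_4$ has weight two, so we need only show that $\xi_6$ is spherical. The pair $\{1,5\}$ is not active, so $J=k\oplus C^2\oplus C^4\oplus C^6$ is a retract. In weights at most two, its minimal model has a cell $z$ for $e_2$, a cell $z'$ for $e_4$, and a cell killing $z^2$. So $\pi_{12}$ of the weight three decomposables is spanned by $zz'$ and $\gamma_3(z)$. Both map to $15e_6=0$. Thus $e_6$ is nonzero in $\AQ_*(J)$, and $\xi_6$ is spherical. This completes the proof of \eqref{eq:goal}.

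Finally we set $x=-1$. For $a\geq1$, the terms of $\theta_m(u)$ with $i_1=2j(p-1)$ and $i_1=2j(p-1)+1$ cancel. The only unpaired term occurs when $p=2$, $a=1$ and $m$ is odd. So $\theta_m(u)$ becomes $u-u^2$ if $p=2$ and $m$ is odd, and $(-1)^{m-1}u$ otherwise. In each case it equals $-\Log\phi_m(u)$, and therefore $\Theta(\Phi^{-1})$ becomes $\Log\Phi$. By \eqref{eq:Phi}, the series $\Phi$ becomes
\[
(1-t)\sum_{d\geq0}(1+q+\cdots+q^{N_d})\,t^d .
\]
Since $\Log(1-t)=-t$, we recover \eqref{eq:GO}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torsion}]
Suppose that $p$ does not divide the product. The factor $\binom{2n}{n}$ for $e=1$ is even, so $p$ is odd, and $f_r(N_e)=N_e+rn$ for all $e<d$. The term $\epsilon$ begins with $t^4$, and for $n=2$ the factor with $e=3$ is $55$. So $\Phi$ modulo $t^{d+1}$ is the same for all such $p$. Since $p\nmid d$, neither $\Delta$ nor the terms of $\theta_m$ with $a\geq1$ contribute to $P_d$. Hence $P_d$ is the same for all such $p$. These include all but finitely many primes, and $H^*(\Irr_d,\ZZ)$ is finitely generated. So the mod $p$ Betti numbers equal the rational ones, and there is no $p$-torsion.
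\end{proof}

\end{document}
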